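\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Tate}{\widehat{\mathbf{H}}}
\newcommand{\tate}{\widehat{\mathrm{H}}}
\newcommand{\on}{\ \mathrm{on}\ }
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}
\title[Witt groups via the projective line]
{Witt groups of singular schemes\\ via the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

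\begin{abstract}
We give a short proof of the theorems of Karoubi, Schlichting and Weibel
on the $L$-theory spectra of vector bundles and of punctured affine spaces
over a possibly singular $\Z[1/2]$-scheme. Both follow from one
localization sequence, that of the projective line with the duality
twisted by $\cO(-1)$.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a $\Z[1/2]$-scheme which has an ample family of line bundles;
it need not be regular or noetherian. Balmer's Witt groups $W^r(X)$ are the
homotopy groups $\pi_{-r}$ of a spectrum $L(X)$. The purpose of this
paper is to give a simpler proof of the two main theorems of Karoubi,
Schlichting and Weibel \cite[1.1, 1.2]{KSW} about this spectrum.

The first is homotopy invariance. (The affine case goes back to Karoubi
\cite{Karoubi}, and the regular case to Balmer \cite{BalmerMV} and Gille
\cite{Gille}.)

\begin{theorem}\label{thm:hi}
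For every vector bundle $V\to X$, pullback is an equivalence
$L(X)\simeq L(V)$. Thus $W^r(X)\cong W^r(V)$ for every $r\in\Z$.
\end{theorem}

The second concerns $C_n=\A^n-0$, and extends a formula which Balmer and
Gille \cite{BalmerGille} proved for regular schemes. The correction term
is the Tate spectrum $\Tate(K_{-1}X)$ of the group $K_{-1}(X)$, on which
$\Z/2$ acts by duality.

\begin{theorem}\label{thm:Cn}
Let $n\ge1$.

(i) There is a homotopy fibration
\[
S^{-n-1}\wedge\Tate(K_{-1}X)\longrightarrow L(X)\oplus L^{[1-n]}(X)
\longrightarrow L(X\times C_n).
\]

(ii) If $\tate^i(\Z/2,K_{-1}X)$ vanishes for $i=0,1$, for example if
$K_{-1}X=0$, then for every $r$
\[
W^r(X\times C_n)\cong W^r(X)\oplus W^{r+1-n}(X).
\]
In particular, $W^r(X\times\Gm)\cong W^r(X)\oplus W^r(X)$.
\end{theorem}

In \cite{KSW}, both results are obtained by comparison with a second
theory, stabilized $L$-theory. For that theory, homotopy invariance is
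reduced by Zariski descent to Karoubi's affine theorem. The formula for $C_n$
comes from a four-term decomposition of the Grothendieck--Witt spectrum of
$X\times C_n$, which rests on a computation for all twists of $\P^n_X$ and
on an explicit form on the Koszul complex. More general
projective bundle formulas have since appeared in
\cite{Rohrbach,CHN,HoyoisLand}. We use none of these ingredients; in
particular, the Grothendieck--Witt decomposition is bypassed, not reproved.

Our starting point is that the duality on $\P^1_X$ with values in $\cO(-1)$
exchanges the generators $\cO$ and $\cO(-1)$. Consequently every
symmetric space on $\P^1_X$ is the cone of a \emph{linear} form $a+bt$.
If the space is supported at infinity, then $a+bt$ is invertible on $\A^1_X$,
and a square root makes it constant. This proves homotopy invariance and
d\'evissage along $X\times0\subset X\times\A^1$ at the same time. The
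same exchange of generators computes the Tate spectra that we need. Since
supports are allowed, d\'evissage can be repeated $n$ times, and Theorem
\ref{thm:Cn} follows by cofinality.

Several of these ideas have earlier sources. The vanishing of the twisted
Witt groups of $\P^1_X$ is a case of Walter's theorem \cite{Walter}, and
Lemma \ref{lem:cone} is the usual additivity argument for it, keeping track
of the Lagrangian. Linearizing a form and extracting a square root is the
classical method for rings; see \cite{Karoubi,Ranicki,OP}. Here $\P^1$ takes
the place of Higman's linearization trick. For regular schemes, Calm\`es,
Harpaz and Nardin \cite[\S6.3]{CHN} also deduce homotopy invariance from
projective bundles, using d\'evissage as an input. Our last step follows the plan
of \cite{BalmerGille}, carried out in a dense subcategory.

Section \ref{sec:P1} describes the symmetric spaces on $\P^1_X$, and Section
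\ref{sec:hi} contains the proof of Theorem \ref{thm:hi}. In Section
\ref{sec:K} we identify the correction term, and in Section \ref{sec:L} we
prove Theorem \ref{thm:Cn}.

\medskip\noindent{\bf Notation.}
The letter $Z$ denotes a closed subset of $X$ with quasi-compact
complement, and $D(X\on Z)$ is the derived category of perfect complexes
acyclic off $Z$, with its usual duality $E\mapsto E^*$. Its
nonconnective $K$-groups are $K_i(X\on Z)$.

Every triangulated category with duality $\cA$ below is modeled by a dg
category of bounded complexes of vector bundles, and the duality preserving
functors come from these models. So $\cA$ has spectra $L(\cA)$ and
$L^{[r]}(\cA)\simeq S^r\wedge L(\cA)$, with $\pi_{-r}L(\cA)=W^r(\cA)$
\cite[7.1, 7.2]{Sch}. We abbreviate $L(D(X\on Z))$ to $L(X\on Z)$.

A \emph{form of degree $r$} is a morphism from an object to its dual which
is symmetric for the $r$-th shifted duality; it is a \emph{space} if it is
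invertible. We identify objects with their double duals. The cone of a form
of degree $r$ is a space of degree $r+1$, and $W^{r+1}$ consists of spaces
modulo such cones. Explicitly, let $\#$ be the $(r+1)$-st duality and let
$\delta=\pm1$ be its exactness sign. A space $(M,\varphi)$ is the cone of the
form $\pm u$ on $A^\#[-1]$ if there is an exact triangle
\begin{equation}\label{eq:cone}
A^\#[-1]\xrightarrow{\ u\ }A\xrightarrow{\ \alpha\ }M
\xrightarrow{\alpha^\#\varphi}A^\#
\qquad\text{with}\quad u=\delta\,u^\#[-1].
\end{equation}
See \cite[\S2]{BalmerI} or \cite[\S1.4]{BalmerH}; the sign of $\pm u$ is a
convention and will not matter.

If $G$ is an abelian group with involution, the homotopy groups of
$\Tate(G)$ are the $2$-periodic groups $\tate^*(\Z/2,G)$. The functor $\Tate$
takes short exact sequences to fibrations. It vanishes if $G$ is uniquely
$2$-divisible, or is the direct sum of two subgroups exchanged by the involution.

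Besides the $K$-theory of $\P^1$ and Bass' Fundamental Theorem for
$K$-theory, we use four standard results. A full triangulated subcategory is
\emph{dense} if every object is a direct summand of one of its objects.

\smallskip\noindent
(A) \emph{Restriction} \cite[2.6.3, 5.2.2--5.2.4, 7.4]{TT}.
If $U\subset X$ is open and quasi-compact, then
\[
D(X\on Z)/D(X\on Z-U)\longrightarrow D(U\on Z\cap U)
\]
is fully faithful with dense image, and is an equivalence if $Z\subset U$.
The $K$-groups of these three categories form a natural long exact sequence.

\smallskip\noindent
(B) \emph{Localization} \cite[6.2]{BalmerI}, \cite[2.1]{BalmerWalter},
\cite[6.6, 7.1]{Sch}.
Let $\cB\to\cC$ be a duality preserving functor with kernel $\cA$, such that
$\cB/\cA\simeq\cC$. Then $L(\cA)\to L(\cB)\to L(\cC)$ is a fibration. There is an
exact sequence
\[
W^r(\cB)\longrightarrow W^r(\cC)\xrightarrow{\ \partial\ }W^{r+1}(\cA),
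\]
and if a form in $\cB$ becomes a space in $\cC$, then $\partial$ takes its
class to the class of its cone.

\smallskip\noindent
(C) \emph{Cofinality}.
If $\cA\subset\cB$ is dense and stable under the duality, there is a fibration
\[
L(\cA)\longrightarrow L(\cB)\longrightarrow\Tate(K_0\cB/K_0\cA).
\]
For Witt groups this is \cite[Appendix A]{HS}. For spectra it is due to Schlichting:
by \cite[7.6, 8.9, 8.14]{Sch} the map from $L$ to the Tate spectrum of
connective $K$-theory has the same fiber for $\cA$ and $\cB$, and the cofiber
of $K(\cA)\to K(\cB)$ is the Eilenberg--Mac\,Lane spectrum of
$K_0\cB/K_0\cA$ \cite[1.10.1]{TT}. The introduction of \cite{IV} states it
in the form above.

\smallskip\noindent
(D) \emph{Divisibility} \cite{Weibel}, \cite[9.5]{TT}.
The cokernel $NK_i(X\on Z)$ of the split injection
$K_i(X\on Z)\to K_i(\A^1_X\on\A^1_Z)$ is uniquely $2$-divisible for all $i$.

\section{Forms on the projective line}\label{sec:P1}

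Fix $X$ and $Z$. Let $T_0,T_1$ be the coordinates of $\P^1$. On
$\A^1=\P^1-\infty$ we use the coordinate $t=T_1/T_0$, and trivialize $\cO(1)$ by
$T_0$. Let $p:\P^1_X\to X$ and $q:\A^1_X\to X$ be the projections, and
write $E(i)$ for $p^*E\otimes\cO(i)$. Set
\[
\cP=D(\P^1_X\on\P^1_Z),\qquad
\text{with the duality } M\mapsto M^*\otimes\cO(-1).
\]
This duality takes $E(0)$ to $E^*(-1)$ and $F(-1)$ to $F^*(0)$.

Let $\cP_\infty$ be the kernel, and $\cQ$ the essential image, of the
restriction $\cP\to D(\A^1_X\on\A^1_Z)$. By (A), $\cQ$ is dense and (B)
applies to
\begin{equation}\label{eq:loc}
\cP_\infty\longrightarrow\cP\longrightarrow\cQ.
\end{equation}
Since $\cO(-1)$ is also trivial on the chart with coordinate $1/t$,
restriction to that chart is, by (A), a duality preserving equivalence
\begin{equation}\label{eq:exc}
\cP_\infty\simeq D(\A^1_X\on Z\times0).
\end{equation}

For $E,F$ in $D(X\on Z)$, adjunction and the projection formula give
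\begin{equation}\label{eq:hom}
\begin{aligned}
\Hom(E(0),F(-1))&=0,\\
\Hom(E(-1),F(0))&=\Hom(E,F)\,T_0\oplus\Hom(E,F)\,T_1,\\
\Hom(q^*E,q^*F)&=\Hom(E,F)[t];
\end{aligned}
\end{equation}
the last line uses that the perfect complex $E$ is compact. Moreover, every
$M$ in $\cP$ lies in an exact triangle
\begin{equation}\label{eq:beil}
E(0)\longrightarrow M\longrightarrow F(-1)\longrightarrow E(0)[1]
\end{equation}
with $E,F$ in $D(X\on Z)$. Indeed, Beilinson's resolution
$\cO(-1,-1)\to\cO$ of the diagonal of $\P^1\times\P^1$ gives this triangle with
$E=Rp_*M$ and $F=Rp_*(M\otimes\cO(-1))[1]$.

\begin{lemma}\label{lem:cone}
Every space of degree $r+1$ in $\cP$ is the cone of a form of degree $r$
on an object $F(-1)$, with $F$ in $D(X\on Z)$. In particular $W^*(\cP)=0$.
\end{lemma}

\begin{proof}
Let $(M,\varphi)$ be the space and $\#$ its duality. Put $A=E(0)$ and
$B=F(-1)$ in \eqref{eq:beil}, and compare this triangle with its dual:
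\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{ccccccc}
B[-1]&\xrightarrow{\quad u\quad}&A&\xrightarrow{\ \alpha\ }&M&
\xrightarrow{\ \beta\ }&B\\
\big\downarrow\rlap{$\scriptstyle g[-1]$}&&
\big\downarrow\rlap{$\scriptstyle f$}&&
\big\downarrow\rlap{$\scriptstyle\varphi$}&&
\big\downarrow\rlap{$\scriptstyle g$}\\
A^\#[-1]&\xrightarrow{\delta u^\#[-1]}&B^\#&\xrightarrow{\,\beta^\#}&M^\#&
\xrightarrow{\,\alpha^\#}&A^\#.
\end{array}
\]
By \eqref{eq:hom}, all maps from $A$ or $B^\#$ to a shift of $B$ or $A^\#$
are zero. Hence $\varphi$ extends to a morphism of triangles as shown,
and $f$ and $g$ are uniquely determined by the equations
$\beta^\#f=\varphi\alpha$ and $g\beta=\alpha^\#\varphi$.
The same applies to $\varphi^{-1}$ and to the identity maps, so $g$ is
invertible. Since $\varphi$ is symmetric, the dual of the second equation
is $\beta^\#g^\#=\varphi\alpha$, and therefore $f=g^\#$.

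Now use $g$ to identify $B$ with $A^\#$. Then $f$ and $g$ become identities,
and the diagram says that $\beta=\alpha^\#\varphi$ and
$u=\delta u^\#[-1]$. This is \eqref{eq:cone}, and $A^\#[-1]\cong B[-1]$
has the required shape.
\end{proof}

\section{Homotopy invariance of $L$-theory}\label{sec:hi}

The classical square root argument applies without change in the derived
category.

\begin{lemma}\label{lem:sqrt}
Let $F$ be in $D(X\on Z)$. In any degree, a space of the form $(q^*F,a+bt)$ is
isometric to $q^*(F,a)$, and $(F,a)$ is a space.
\end{lemma}

\begin{proof}
Write $\#$ for the duality. Comparing coefficients by \eqref{eq:hom} shows
that $a$ and $b$ are symmetric, and setting $t=0$ shows that $a$ is invertible.
Put $\nu=a^{-1}b$, so that $\nu^\#a=b=a\nu$. Since $1+\nu t$ is a unit of
$\End(F)[t]$, the series $\sum(-\nu t)^k$ is a polynomial, so
$\nu$ is nilpotent. The numbers $\binom{1/2}{k}$ lie in $\Z[1/2]$, so
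\[
h=\sum_{k\ge0}\binom{1/2}{k}\nu^kt^k
\]
is an element of $\End(F)[t]$ with $h^2=1+\nu t$. It is an automorphism of
$q^*F$, and $h^\#ah=ah^2=a+bt$.
\end{proof}

\begin{proposition}\label{prop:Q}
The map $q^*:L(X\on Z)\to L(\cQ)$ is an equivalence.
\end{proposition}

\begin{proof}
Restriction to $t=0$ is a left inverse, so it suffices to show that every
$\xi\in W^r(\cQ)$ is in the image of $q^*$. Represent $\partial\xi$ by a space in
$\cP_\infty$. By Lemma \ref{lem:cone}, this space is the cone of a form $u$ on
some $F(-1)$. As the cone is supported at infinity, $u$ restricts to a
space in $\cQ$, and $\partial[u]=\partial\xi$ by (B). But $\partial$ is
injective because $W^r(\cP)=0$, so $\xi=[u]$. By \eqref{eq:hom} we have
$u=aT_0+bT_1$, which restricts to $a+bt$. Lemma \ref{lem:sqrt} now gives
$\xi=q^*[F,a]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hi}]
Take $Z=X$. By \eqref{eq:beil}, $K_0(\cQ)$ is generated by pullbacks from
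$X$, so $K_0(\A^1_X)/K_0(\cQ)=NK_0(X)$. The Tate spectrum of this group
vanishes by (D). Thus Proposition \ref{prop:Q} and (C) show that $q^*$ gives
equivalences
\[
L(X)\simeq L(\cQ)\simeq L(\A^1_X).
\]
Now let $\pi:V\to X$ be a vector bundle with zero section $s$. Being affine
over $X$, the scheme $V$ has an ample family of line bundles. By the case
just proved, the sections $0,1:V\to V\times\A^1$ induce the same map on Witt
groups. Composing them with scalar multiplication $V\times\A^1\to V$, we
find that $\pi^*s^*$ is the identity of $W^*(V)$. Since $s^*\pi^*$ is the
identity of $W^*(X)$, the map $\pi^*$ is an equivalence.
\end{proof}

\section{$K_0$ of punctured affine space}\label{sec:K}

The category $\cP$ also determines the Tate spectra of $K$-groups with
supports.

\begin{lemma}\label{lem:K}
For every $i\in\Z$,
\[
\Tate\bigl(K_i(\A^1_X\on Z\times0)\bigr)\simeq
S^{-1}\wedge\Tate\bigl(K_i(X\on Z)\bigr).
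\]
\end{lemma}

\begin{proof}
By \cite[7.3]{TT}, the functors $E\mapsto E(0)$ and $E\mapsto E(-1)$
identify $K_*(\cP)$ with the sum of two copies of $K_*(X\on Z)$. On each copy,
restriction to $\A^1_X$ is the injection $q^*$. So the long exact sequence in (A)
yields an exact sequence of groups with involution
\[
0\to NK_{i+1}(X\on Z)\to K_i(\cP_\infty)\to K_i(\cP)\to K_i(X\on Z)\to0.
\]
The functor $\Tate$ kills the first group by (D), and the third because the
duality exchanges its two summands. The lemma follows, in view of
\eqref{eq:exc}.
\end{proof}

Let $G_n$ denote the cokernel of $K_0(\A^n_X)\to K_0(X\times C_n)$.

\begin{proposition}\label{prop:G}
$\Tate(G_n)\simeq S^{-n}\wedge\Tate(K_{-1}X)$.
\end{proposition}

\begin{proof}
The map $K_{-1}(\A^n_X)\to K_{-1}(X\times C_n)$ is injective, since by the
Fundamental Theorem \cite[6.6]{TT} it remains so after further restriction to
$X\times\A^{n-1}\times\Gm$. Hence the boundary map in (A) is an equivariant
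isomorphism $G_n\cong K_{-1}(\A^n_X\on X\times0)$. Now apply Lemma \ref{lem:K}
to the pairs $(\A^k_X,X\times0)$ for $k=0,\dots,n-1$.
\end{proof}

\section{$L$-theory of punctured affine space}\label{sec:L}

D\'evissage along the zero section requires no further work.

\begin{proposition}\label{prop:dev}
$L(\A^n_X\on X\times0)\simeq S^{-n}\wedge L(X)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:cone}, the middle term of \eqref{eq:loc} has contractible
$L$-theory. So \eqref{eq:exc}, (B) and Proposition \ref{prop:Q} give
\[
L(\A^1_X\on Z\times0)\simeq L(\cP_\infty)\simeq S^{-1}\wedge L(\cQ)
\simeq S^{-1}\wedge L(X\on Z).
\]
Apply this to the pairs $(\A^k_X,X\times0)$ for $k=0,\dots,n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Cn}]
Let $\cC$ be the essential image of the restriction
$D(\A^n_X)\to D(X\times C_n)$. By (A), (B) and Proposition \ref{prop:dev},
there is a fibration
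\[
L(\A^n_X)\longrightarrow L(\cC)\longrightarrow
S^1\wedge L(\A^n_X\on X\times0)\simeq L^{[1-n]}(X).
\]
Restriction to the point $(1,\dots,1)$ of $C_n$ defines a map $L(\cC)\to L(X)$,
and the composite $L(\A^n_X)\to L(X)$ is an equivalence by Theorem
\ref{thm:hi}. So the fibration splits:
\[
L(\cC)\simeq L(X)\oplus L^{[1-n]}(X).
\]
By (A), $\cC$ is dense in $D(X\times C_n)$, and the quotient of their
Grothendieck groups is $G_n$. Thus (C) provides a fibration
\[
S^{-1}\wedge\Tate(G_n)\longrightarrow L(\cC)\longrightarrow L(X\times C_n).
\]
Its first term is $S^{-n-1}\wedge\Tate(K_{-1}X)$ by Proposition \ref{prop:G},
which proves (i). Under the hypothesis of (ii) this term is contractible,
by the periodicity of Tate cohomology, and applying $\pi_{-r}$ proves (ii).
\end{proof}

\end{document}
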